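\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,xspace}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}{Fact}
\newtheorem{result}{Result}

\newcommand{\cF}{\mathscr{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cov}{\mathsf{cov}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\hit}{\mathsf{hit}}
\newcommand{\rank}{\mathsf{rank}}
\newcommand{\Filter}{\textsf{Filter}\xspace}
\newcommand{\Select}{\textsf{Select}\xspace}
\newcommand{\pkco}{\textsf{P$k$CO}\xspace}
\newcommand{\pmco}{\textsf{PMCO}\xspace}
\newcommand{\pknapco}{\textsf{PKnapCO}\xspace}

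\title{Priority Center Problems with Outliers: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{Priority $k$-Center with Outliers}, each point $v$ of a metric space has a radius $r_v$. One seeks $k$ centers that serve at least $m$ points within distance $\alpha r_v$, for the least possible $\alpha$. The main theorem of Bajpai, Chakrabarty, Chekuri and Negahbani~\cite{BCCN21} asserts a $9$-approximation for this problem and its matroid version, both relative to the natural LP, and a $14$-approximation for its knapsack version. We give a short proof of the whole theorem. A greedy filter picks representatives, a matroid intersection or a knapsack recurrence picks centers, and a perceptron step reorders the points if too few were served. There are no radius classes, no submodular flows and no ellipsoid method, and no LP is solved. The proof also restores the factor $14$, which Chekuri and Song~\cite{CS24} had weakened to $17$ when correcting the original analysis.
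\end{abstract}

\section{Introduction}

The $k$-Center objective treats all clients alike, although some clients can travel much farther than others. Plesn\'ik's \emph{Priority $k$-Center} problem~\cite{Ple87} accounts for this by measuring the distance from a client $v$ to its center in units of a personal radius $r_v$. Such radii also arise in models of individually fair clustering~\cite{HLPST19,JKL20}. This led Bajpai et al.~\cite{BCCN21} to the \emph{outlier} version, in which only $m$ clients have to be served. They considered three constraints on the set of centers: a cardinality bound (\pkco), independence in a matroid (\pmco), and a knapsack budget (\pknapco).

\medskip\noindent{\bf Known Proofs.}
Bajpai et al.\ group the radii into geometric classes and filter each class in the order given by an LP solution. They connect the surviving clients in a DAG and pack paths in it, by min-cost flow for \pkco and by polymatroidal flow for \pmco. For \pknapco they change the filter and the classes, prune the DAG to a forest, and run a tree dynamic program inside the ellipsoid method. Chekuri and Song~\cite{CS24} found an error in the knapsack analysis, and their corrected version gives $17$ instead of $14$. For \pkco alone there is a second proof, implicit in Harris et al.~\cite{HLPST19}. It splits facilities and then rounds the LP iteratively, maintaining changing families of tight and slack constraints.

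\medskip\noindent{\bf Our Contributions.}
We treat all three problems with one filter and one outer loop. Each type of constraint then needs only a distance bound and an exact optimization step. The only outside result we use is Edmonds' weighted matroid intersection theorem, and the knapsack case uses none.

\subsection{Statement of Results}

We prove the following, which is Result~2 of~\cite{BCCN21}.

\begin{result}\label{res:main}
\pkco and \pmco can be approximated within a factor $9$, even when compared with the natural LP relaxation (Theorem~\ref{thm:mat}). \pknapco can be approximated within a factor $14$ (Theorem~\ref{thm:knap}).
\end{result}

The algorithms are deterministic and run in polynomial time. The matroid is given by an independence oracle, and the knapsack weights may be written in binary. The proofs are given for the more general supplier setting, where clients and facilities may be different points.

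\subsection{Technical Discussion}

A filter in the style of Hochbaum and Shmoys~\cite{HS86} scans the clients in some order, and each surviving client $u$ becomes the representative of the remaining clients near it. We plan to serve representatives within $\beta$ times their radius and clients within $\alpha$ times theirs. So we let $u$ represent $v$ exactly when the triangle inequality allows it:
\[
d(u,v)+\beta r_u\le \alpha r_v .
\]
A client close to $u$ can fail this test only if its radius is much smaller than $r_u$. The geometric decay that~\cite{BCCN21} obtain from radius classes therefore comes for free, \emph{whatever the order of the scan}.

Given the representatives, we choose centers as follows. Under a matroid constraint, each representative points to a facility, to a later representative, or to itself, and the best choice of pointers is one matroid intersection. Under a knapsack constraint, we merge the balls of the representatives from last to first, and update a knapsack table at each merge.

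It remains to find a good order. Every client has an integer score, initially zero, and we scan by decreasing score. If too few clients get served, each client hands one unit of score to every client it represents, and we try again. A Cauchy--Schwarz argument shows that $n^3$ attempts suffice for $n$ clients. This replaces both the LP solver and the round-or-cut procedure.

\subsection{Other Related Works}

Several of our ingredients are borrowed. Filtering in order of fractional coverage is due to Chakrabarty, Goyal and Krishnaswamy~\cite{CGK16} and Harris et al.~\cite{HPST17}. Our score update comes from the separating inequality of Chakrabarty and Negahbani~\cite{CN18}, and its analysis is Novikoff's perceptron bound~\cite{Nov62}. Replacing the ellipsoid method by simple iterative updates is a familiar idea; see, for example,~\cite{DHHW22}.

In the matroid case, routing each facility's mass along the representatives it covers is from~\cite{BCCN21}. Our pointers encode their disjoint paths by the classical correspondence between linkings and matchings~\cite{IP73}. The halving calculation behind the constants $3$ and $9$ appears in~\cite{HLPST19}, which builds on~\cite{KLS18}. In the knapsack case, the plan of running a dynamic program over a nested structure is from~\cite{BCCN21}, but our structure is different and is nested by construction.

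For uniform radii, greedy algorithms that avoid LPs are known~\cite{CKMN01,CLLW16,AVZ22}. For the cardinality constraint, Chekuri and Song~\cite{CS24} refine the framework of~\cite{BCCN21} to get the better ratio $1+3\sqrt3$, which we do not recover.

\section{Preliminaries}\label{sec:prelim}

\begin{definition}[Priority $\cF$-Supplier with Outliers]
We are given finite sets $C$ of clients and $F$ of facilities, located in a metric space with distance $d$. We are also given radii $r_v>0$ for $v\in C$, an integer $m\ge1$, and a family $\cF\subseteq 2^F$. A set $S\subseteq F$ \emph{$\alpha$-covers} a client $v$ if $d(v,S)\le\alpha r_v$. The task is to find $S\in\cF$ that $\alpha$-covers at least $m$ clients, with $\alpha$ as small as possible.
\end{definition}

We regard $C$ and $F$ as disjoint, though their members may share locations. The \emph{center} problems are the case in which $C$ and $F$ are copies of one point set.

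It suffices to solve the \emph{feasibility} version: for a fixed $\alpha$, find $S\in\cF$ that $\alpha$-covers $m$ clients, provided some member of $\cF$ $1$-covers $m$ clients. Indeed, the optimum is one of the ratios $d(v,f)/r_v$. We try these ratios $\tau$ in increasing order, with radii $\tau r_v$, and stop at the first success. Nothing below needs the radii to be nonzero, so $\tau=0$ is allowed.

Let $B_v:=\{f\in F: d(v,f)\le r_v\}$ be the \emph{ball} of $v$. We delete the clients with empty balls, as they cannot be $1$-covered even fractionally, and let $n:=|C|$. We write $x(A):=\sum_{a\in A}x_a$, and $\one$ for the all-ones vector in $\mathbb{R}^C$.

Algorithm~\ref{alg:filter} depends on two constants $\alpha\ge\beta$. We will take $(\alpha,\beta)=(9,3)$ for matroids and $(\alpha,\beta)=(14,2)$ for knapsacks.

\begin{algorithm}[ht]
\caption{\Filter}\label{alg:filter}
\begin{algorithmic}[1]
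\Require Scores $\phi\in\mathbb{R}^C$
\State $U\gets C$, \ $R\gets$ the empty list, \ $\lambda\gets 0\in\mathbb{Z}^C$
\While{$U\ne\emptyset$}
  \State choose $u\in U$ with the largest $\phi(u)$, breaking ties arbitrarily, and append it to $R$
  \State $D(u)\gets\{v\in U: d(u,v)+\beta r_u\le\alpha r_v\}$ \Comment{$u\in D(u)$, since $\beta\le\alpha$}
  \State $\lambda(u)\gets|D(u)|$, \ $U\gets U\setminus D(u)$
\EndWhile
\Ensure The list $R$ of representatives and the vector $\lambda$
\end{algorithmic}
\end{algorithm}

Write $u\prec v$ if $u$ precedes $v$ in $R$. The \emph{value} of a set $S\subseteq F$ is
\[
\val(S):=\sum_{u\in R:\ d(u,S)\le\beta r_u}\lambda(u).
\]

\begin{fact}\label{fact:filter}
For every $\phi$, the output of \Filter has these properties.
\begin{enumerate}
\item[(a)] Every $S\subseteq F$ $\alpha$-covers at least $\val(S)$ clients.
\item[(b)] If $u\prec v$, then $\alpha r_v<d(u,v)+\beta r_u$.
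\item[(c)] $\ip{\lambda}{\one}=n$ and $\ip{\lambda}{\phi}\ge\ip{\one}{\phi}$.
\end{enumerate}
\end{fact}

\begin{proof}
The sets $D(u)$ partition $C$. If $d(u,S)\le\beta r_u$ and $v\in D(u)$, then $d(v,S)\le d(u,v)+\beta r_u\le\alpha r_v$, which gives~(a). Part~(b) says that $v$ was not placed in $D(u)$. Part~(c) holds because $\phi(u)\ge\phi(v)$ for all $v\in D(u)$.
\end{proof}

\section{Finding the Order}\label{sec:order}

Algorithm~\ref{alg:main} is our algorithm for all three problems. Its subroutine \Select returns a member of $\cF$ and is described in the next two sections.

\begin{algorithm}[ht]
\caption{Filter, select, reorder}\label{alg:main}
\begin{algorithmic}[1]
\State $\phi\gets 0\in\mathbb{Z}^C$
\For{$n^3$ rounds}
  \State $(R,\lambda)\gets\Filter(\phi)$
  \State $S\gets\Select(R,\lambda)$
  \State \textbf{if} $\val(S)\ge m$ \textbf{then return} $S$
  \State $\phi\gets\phi+\one-\lambda$
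\EndFor
\State \textbf{report} that the instance is infeasible
\end{algorithmic}
\end{algorithm}

In the next lemma, think of $c$ as recording which clients an optimal solution covers. The algorithm does not need to know $c$.

\begin{lemma}\label{lem:order}
Let $c\in[0,1]^C$ satisfy $\ip{\one}{c}\ge m$. Suppose that, on every output $(R,\lambda)$ of \Filter, the subroutine \Select returns a set $S\in\cF$ with
\begin{equation}\label{eq:select}
\val(S)\ge\ip{\lambda}{c}.
\end{equation}
Then Algorithm~\ref{alg:main} returns a member of $\cF$ that $\alpha$-covers at least $m$ clients.
\end{lemma}

\begin{proof}
By Fact~\ref{fact:filter}(a), we only have to show that some round returns a set. Consider a round that does not, and put $g:=\one-\lambda$. Values are integers, so $\ip{\lambda}{c}\le\val(S)\le m-1$. Together with Fact~\ref{fact:filter}(c) and $\lambda\ge0$, this gives
\[
\ip{g}{c}\ge1,\qquad \ip{g}{\phi}\le0,\qquad \|g\|^2=\|\lambda\|^2-n<n^2 .
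\]
Hence the update $\phi\gets\phi+g$ increases $\ip{\phi}{c}$ by at least $1$, and increases $\|\phi\|^2$ by less than $n^2$. After $t\ge1$ such rounds,
\[
t^2\le\ip{\phi}{c}^2\le\|\phi\|^2\,\|c\|^2<tn^2\cdot n .
\]
Thus $t<n^3$.
\end{proof}

\section{Priority $k$-Center and Matroid Center with Outliers}\label{sec:mat}

In this section $(\alpha,\beta)=(9,3)$, and $\cF$ consists of the independent sets of a matroid $M$ on $F$. This covers \pmco, and \pkco is the case of a uniform matroid. Let
\[
P(M):=\{x\in\mathbb{R}^F_{\ge0}: x(A)\le\rank_M(A)\text{ for all }A\subseteq F\}
\]
be the matroid polytope. The natural relaxation is\footnote{In~\cite{BCCN21} the coverage constraint is written as $\cov(v)=x(B_v)\le1$. Every solution of that system also solves ours, which is the form used in~\cite{CS24}.}
\begin{equation}\tag{LP}\label{lp}
x\in P(M),\qquad \cov(v):=\min\{1,x(B_v)\}\quad\forall v\in C,\qquad \sum_{v\in C}\cov(v)\ge m .
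\end{equation}
If $S\in\cF$ $1$-covers $m$ clients, then its incidence vector is feasible.

\begin{theorem}\label{thm:mat}
Whenever \eqref{lp} is feasible, an independent set that $9$-covers at least $m$ clients can be found in polynomial time. Hence \pkco and \pmco have $9$-approximations relative to \eqref{lp}.
\end{theorem}

We use matroid intersection in the following form.

\begin{theorem}[Edmonds~\cite{Edm70,Edm79}; see {\cite[Chapter~41]{Sch03}}]\label{thm:edmonds}
Let $M_1$ and $M_2$ be matroids on one finite ground set, given by independence oracles. Then $P(M_1)\cap P(M_2)$ is the convex hull of the incidence vectors of their common independent sets. Among the common independent sets of largest size, one of maximum weight can be found in polynomial time.
\end{theorem}

Fix an output $(R,\lambda)$ of \Filter.

\begin{definition}[Pointer assignment]
Let $E$ consist of the following arcs out of each $u\in R$:
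\begin{itemize}
\item the loop $(u,u)$, with profit $0$;
\item an arc $(u,f)$ for each $f\in B_u$, with profit $\lambda(u)$;
\item an arc $(u,v)$ for each $v\in R$ with $u\prec v$ and $B_u\cap B_v\ne\emptyset$, with profit $\lambda(u)$.
\end{itemize}
An \emph{assignment} chooses one arc out of each $u\in R$, so that the heads are distinct and the heads lying in $F$ form a set $S\in\cF$. We say that it \emph{opens} $S$.
\end{definition}

Assignments are described by two matroids on $E$. A set of arcs is independent in $M_1$ if its tails are distinct. It is independent in $M_2$ if its heads are distinct and those in $F$ are independent in $M$. Thus $M_2$ is the direct sum of $M$ and the free matroid on $R$, with each element replaced by one parallel copy per entering arc. A set of arcs whose set of heads is $H$ has rank
\begin{equation}\label{eq:rank}
|H\cap R|+\rank_M(H\cap F)
\end{equation}
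in $M_2$. No common independent set has more than $|R|$ arcs, and those with exactly $|R|$ arcs are the assignments. The set of all loops is one of them.

\Select computes an assignment of maximum profit by Theorem~\ref{thm:edmonds}, and returns the set that it opens. The next two claims establish~\eqref{eq:select} with $c=\cov$.

\begin{claim}\label{clm:pointer}
If an assignment opens $S$, then $\val(S)$ is at least its profit.
\end{claim}

\begin{proof}
We show that $d(u,S)\le3r_u$ for every $u\in R$ that does not choose its loop, by induction from the last representative to the first. If $u$ points to a facility, then $d(u,S)\le r_u$. Otherwise $u$ points to some $v\succ u$. Heads are distinct, so $v$ does not choose its loop, and $d(v,S)\le3r_v$ by induction. The balls of $u$ and $v$ meet, so $d(u,v)\le r_u+r_v$. Fact~\ref{fact:filter}(b) now gives $9r_v<4r_u+r_v$, that is, $r_v<r_u/2$. Therefore $d(u,S)\le r_u+4r_v\le3r_u$.
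\end{proof}

\begin{claim}\label{clm:fractional}
For every solution $(x,\cov)$ of \eqref{lp}, some assignment has profit at least $\ip{\lambda}{\cov}$.
\end{claim}

\begin{proof}
We construct a fractional assignment $z\in\mathbb{R}^E_{\ge0}$. Mark each $u\in R$ independently with probability $1/\max\{1,x(B_u)\}$. For each facility $f$, let $u_1\prec\dots\prec u_j$ be the marked representatives whose balls contain $f$. If there are any, add mass $x_f$ to each of the arcs
\[
(u_1,u_2),\ \dots,\ (u_{j-1},u_j),\ (u_j,f),
\]
all of which belong to $E$. For a non-loop arc $e$, let $z_e$ be its expected total mass. On the loops, set $z_{(u,u)}:=1-\cov(u)$.

The mass leaving $u\in R$ is $x(B_u)$ if $u$ is marked and $0$ otherwise, so its expectation is $\cov(u)$. The mass entering $u$ never exceeds the mass leaving it. Counting the loops as well, $z$ therefore sums to exactly $1$ on the arcs out of $u$, and to at most $1$ on the arcs into $u$. It sums to at most $x_f$ on the arcs into a facility $f$.

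It follows that $z\in P(M_1)$. On a set of arcs whose set of heads is $H$, the sum of $z$ is at most $|H\cap R|+x(H\cap F)$, which is at most~\eqref{eq:rank}. So $z\in P(M_2)$ as well. By Theorem~\ref{thm:edmonds}, $z$ is a convex combination of common independent sets, and these are all assignments because $z(E)=|R|$. The profit of $z$ is $\sum_{u\in R}\lambda(u)\cov(u)$, and one of these assignments has at least that profit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mat}]
Fix a solution of \eqref{lp}. By Claims~\ref{clm:pointer} and~\ref{clm:fractional}, \Select always returns a set $S\in\cF$ with $\val(S)\ge\ip{\lambda}{\cov}$. Apply Lemma~\ref{lem:order} with $c=\cov$.
\end{proof}

\begin{remark}
If one is willing to solve \eqref{lp}, then Theorem~\ref{thm:mat} does not need Section~\ref{sec:order}. A single round with $\phi=\cov$ succeeds, since $\val(S)\ge\ip{\lambda}{\cov}\ge\ip{\one}{\cov}\ge m$ by Fact~\ref{fact:filter}(c).
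\end{remark}

\section{Priority Knapsack Center with Outliers}\label{sec:knap}

In this section $(\alpha,\beta)=(14,2)$, and $\cF=\{S\subseteq F: w(S)\le W\}$ for given weights $w_f\ge0$ and a budget $W\ge0$.

\begin{theorem}\label{thm:knap}
If some set within the budget $1$-covers $m$ clients, then a set within the budget that $14$-covers at least $m$ clients can be found in polynomial time. Hence \pknapco has a $14$-approximation.
\end{theorem}

Fix an output $(R,\lambda)$ of \Filter.

\begin{definition}[Merged balls]
Start with the partition of $F$ into singletons, and process the representatives from last to first. To process $u$, merge all current parts that meet $B_u$ into one part, and let $L_u$ denote this set of facilities.
\end{definition}

Clearly $B_u\subseteq L_u$. The next claim says that merging at most doubles the radius.

\begin{claim}\label{clm:merged}
For every $u\in R$ and $f\in L_u$, we have $d(u,f)\le2r_u$.
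\end{claim}

\begin{proof}
We use induction in the order of processing. Just before $u$ is processed, $f$ lies in a part that meets $B_u$. If this part is one of the initial singletons, then $f\in B_u$ and we are done. Otherwise the part is $L_v$ for some $v\succ u$. By induction, all of $L_v$ lies within $2r_v$ of $v$. Since $L_v$ meets $B_u$, we get $d(u,v)\le r_u+2r_v$. Fact~\ref{fact:filter}(b) now gives $14r_v<3r_u+2r_v$, that is, $r_v<r_u/4$. Therefore $d(u,f)\le d(u,v)+2r_v\le r_u+4r_v\le2r_u$.
\end{proof}

\Select returns a set $S\in\cF$ that maximizes
\[
\hit(S):=\sum_{u\in R:\ S\cap L_u\ne\emptyset}\lambda(u).
\]

\begin{claim}\label{clm:dp}
Such a set can be found in polynomial time.
\end{claim}

\begin{proof}
We follow the merging process, counting in $\hit$ only the representatives processed so far. Each of their sets $L_u$ lies inside one current part, so $\hit(S)$ is the sum of $\hit(S\cap P)$ over the current parts $P$. For each part $P$ and each $j\in\{0,\dots,n\}$ we maintain
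\[
T_P[j]:=\min\{w(S):\emptyset\ne S\subseteq P,\ \hit(S)=j\},
\]
together with a minimizer. The entry is $\infty$ if there is no such set.

Initially $T_{\{f\}}[0]=w_f$, and all other entries are $\infty$. We merge parts two at a time, using
\[
T_{P\cup Q}[j]=\min\Big\{T_P[j],\ T_Q[j],\ \min_{a+b=j}\big(T_P[a]+T_Q[b]\big)\Big\}.
\]
Once $L_u$ is formed, we start counting $u$. Every nonempty subset of $L_u$ gains $\lambda(u)$, so we shift the table of this part by $\lambda(u)$ positions and fill the vacated entries with $\infty$. The other tables do not change.

When all of $R$ is processed, we merge the remaining parts into $F$. We return the minimizer for the largest $j$ with $T_F[j]\le W$, or the empty set if there is no such $j$. In total there are $|F|-1$ merges and at most $n$ shifts, and each takes $O(n^2)$ arithmetic operations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:knap}]
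Let $S^*\in\cF$ $1$-cover at least $m$ clients, and let $c\in\{0,1\}^C$ indicate the clients $v$ with $S^*\cap B_v\ne\emptyset$. The set $S$ returned by \Select satisfies
\[
\val(S)\ \ge\ \hit(S)\ \ge\ \hit(S^*)\ \ge\ \ip{\lambda}{c}.
\]
The first inequality is Claim~\ref{clm:merged}, the second is the choice of $S$, and the third holds because $B_u\subseteq L_u$. Lemma~\ref{lem:order} and Claim~\ref{clm:dp} complete the proof.
\end{proof}

\begin{thebibliography}{HLPST19}

\bibitem[AVZ22]{AVZ22}
G.~Anegg, L.~Vargas Koch, and R.~Zenklusen.
Techniques for generalized colorful $k$-center problems.
arXiv:2207.02609, 2022.

\bibitem[BCCN21]{BCCN21}
T.~Bajpai, D.~Chakrabarty, C.~Chekuri, and M.~Negahbani.
Revisiting priority $k$-center: Fairness and outliers.
In \emph{Proc.\ ICALP}, 2021. arXiv:2103.03337.

\bibitem[CGK16]{CGK16}
D.~Chakrabarty, P.~Goyal, and R.~Krishnaswamy.
The non-uniform $k$-center problem.
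In \emph{Proc.\ ICALP}, 2016.

\bibitem[CKMN01]{CKMN01}
M.~Charikar, S.~Khuller, D.~M. Mount, and G.~Narasimhan.
Algorithms for facility location problems with outliers.
In \emph{Proc.\ SODA}, 2001.

\bibitem[CLLW16]{CLLW16}
D.~Z. Chen, J.~Li, H.~Liang, and H.~Wang.
Matroid and knapsack center problems.
\emph{Algorithmica}, 75, 2016. arXiv:1301.0745.

\bibitem[CN18]{CN18}
D.~Chakrabarty and M.~Negahbani.
Generalized center problems with outliers.
In \emph{Proc.\ ICALP}, 2018. arXiv:1805.02217.

\bibitem[CS24]{CS24}
C.~Chekuri and J.~Song.
Colorful priority $k$-supplier.
arXiv:2406.14984, 2024.

\bibitem[DHHW22]{DHHW22}
D.~Dadush, C.~Hojny, S.~Huiberts, and S.~Weltge.
A simple method for convex optimization in the oracle model.
In \emph{Proc.\ IPCO}, 2022.

\bibitem[Edm70]{Edm70}
J.~Edmonds.
Submodular functions, matroids, and certain polyhedra.
In \emph{Combinatorial Structures and Their Applications}, pages 69--87. Gordon and Breach, 1970.

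\bibitem[Edm79]{Edm79}
J.~Edmonds.
Matroid intersection.
\emph{Annals of Discrete Mathematics}, 4:39--49, 1979.

\bibitem[HLPST19]{HLPST19}
D.~G. Harris, S.~Li, T.~Pensyl, A.~Srinivasan, and K.~Trinh.
Approximation algorithms for stochastic clustering.
\emph{Journal of Machine Learning Research}, 20, 2019. arXiv:1809.02271.

\bibitem[HPST17]{HPST17}
D.~G. Harris, T.~Pensyl, A.~Srinivasan, and K.~Trinh.
A lottery model for center-type problems with outliers.
In \emph{Proc.\ APPROX}, 2017. arXiv:1710.00287.

\bibitem[HS86]{HS86}
D.~S. Hochbaum and D.~B. Shmoys.
A unified approach to approximation algorithms for bottleneck problems.
\emph{Journal of the ACM}, 33(3):533--550, 1986.

\bibitem[IP73]{IP73}
A.~W. Ingleton and M.~J. Piff.
Gammoids and transversal matroids.
\emph{Journal of Combinatorial Theory, Series B}, 15:51--68, 1973.

\bibitem[JKL20]{JKL20}
C.~Jung, S.~Kannan, and N.~Lutz.
Service in your neighborhood: Fairness in center location.
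In \emph{Proc.\ FORC}, 2020.

\bibitem[KLS18]{KLS18}
R.~Krishnaswamy, S.~Li, and S.~Sandeep.
Constant approximation for $k$-median and $k$-means with outliers via iterative rounding.
In \emph{Proc.\ STOC}, 2018. arXiv:1711.01323.

\bibitem[Nov62]{Nov62}
A.~B.~J. Novikoff.
On convergence proofs on perceptrons.
In \emph{Proc.\ Symposium on the Mathematical Theory of Automata}, pages 615--622, 1962.

\bibitem[Ple87]{Ple87}
J.~Plesn\'ik.
A heuristic for the $p$-center problem in graphs.
\emph{Discrete Applied Mathematics}, 17(3):263--268, 1987.

\bibitem[Sch03]{Sch03}
A.~Schrijver.
\emph{Combinatorial Optimization: Polyhedra and Efficiency}.
Springer, 2003.

\end{thebibliography}

\end{document}
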